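\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\def\proof{\paragraph{Proof.}}

\title{Odd-periodic orbits of outer symplectic billiards: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A closed submanifold of symplectic space gives rise to an outer symplectic billiard correspondence. Albers, Chavez Caliz, and Tabachnikov showed that this correspondence has a non-backtracking $n$-periodic orbit for each odd $n\ge 3$. We give a short proof, from the definitions and without case distinctions. It rests on the fact that a function attaining its maximum and its minimum at the same point is constant.

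The same idea produces an orbit with $n$ distinct vertices, which therefore is not a multiple of a shorter one. We also shorten the proof of the companion theorem on orbits between two Lagrangian subspaces.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sect:intro}

The outer billiard about a plane oval moves an exterior point along a tangent line to the oval, reflecting it in the point of tangency. The system goes back to B.~Neumann \cite{Neu} and owes its popularity to J.~Moser \cite{Mo}; a survey is given in \cite{DT}.

In higher dimensions the plane is replaced by symplectic space. Tabachnikov \cite{Ta1,Ta2} took a strictly convex hypersurface as the table and found orbits of all odd prime periods. Fuchs and Tabachnikov \cite{FT} found odd-periodic orbits for Lagrangian tables without flat pieces. Albers, Chavez Caliz, and Tabachnikov \cite{ACT} then allowed the table to be any closed immersed submanifold. Their main existence result, \cite[Theorem 2]{ACT}, provides a non-backtracking $n$-periodic orbit for every odd $n\ge3$. The purpose of this note is to prove it more simply.

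As in these papers, the orbit comes from a maximum of Tabachnikov's generating function $F$ of the $n$ reflection points. The difficulty is to keep two consecutive reflection points from coinciding. In \cite{FT} and \cite{ACT} one moves both points so that $F$ strictly increases. This is not possible for every table, which leads to an additional hypothesis in \cite{FT} and to two separate cases in \cite{ACT}. We move only one point, and we do not try to increase $F$. It turns out that at a backtracking maximum $F$ does not depend on this point at all, so the point can be put somewhere else.

Here is the plan of the paper.

Section \ref{subsect:def} recalls the definitions. Section \ref{subsect:exist} contains the existence theorem, Theorem \ref{thm:per}, and its entire proof. The later sections are supplements.

For composite $n$, a non-backtracking orbit may be a shorter orbit traversed several times, as is pointed out in \cite[Section 4]{FT}. In Section \ref{subsect:multiple} we rule this out by finding an orbit with pairwise distinct vertices (Theorem \ref{thm:distinct}). Beyond plane ovals, this statement appears to be new.

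Section \ref{sect:shots} treats orbits between two Lagrangian subspaces. Theorem \ref{thm:shots} is \cite[Theorem 3]{ACT}, again with a shorter proof: under a mild condition on the table, there are two such orbits with any given number of links. We add that one orbit exists without this condition.

\section{Periodic orbits} \label{sect:per}

\subsection{The correspondence and its orbits} \label{subsect:def}

Let $(V,\omega)$ be the standard symplectic space $\R^{2d}$, and let $M\subset V$ be a closed immersed submanifold of positive dimension. Points of $M$ are compared as points of $V$. Where several branches of $M$ meet, what we prove about the tangent space holds for each branch. The terminology is that of \cite{ACT}.

\begin{definition}
{\rm A pair of points $z,z'\in V$ belongs to the {\it outer symplectic billiard correspondence} of $M$ if
$$
Q=\tfrac12(z+z')\in M\quad\text{and}\quad \omega(\xi,z'-z)=0\ \text{ for all }\xi\in T_QM .
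$$
An {\it orbit} is a polygonal line all of whose sides $z_iz_{i+1}$ are such pairs. It is {\it $n$-periodic} if it is a closed $n$-gon, in which case indices are taken mod $n$. An orbit {\it backtracks} if $z_i=z_{i+2}$ for some $i$; if it does not, it is {\it non-degenerate}.}
\end{definition}

In terms of the midpoints $Q_i=\frac12(z_i+z_{i+1})$, the equality $z_i=z_{i+2}$ reads $Q_i=Q_{i+1}$.

\subsection{Existence of odd-periodic orbits} \label{subsect:exist}

\begin{theorem}[Albers, Chavez Caliz, Tabachnikov] \label{thm:per}
If $n\ge3$ is odd, then the outer symplectic billiard correspondence of $M$ has a non-degenerate $n$-periodic orbit.
\end{theorem}

\proof
For ${\bf Q}=(Q_1,\ldots,Q_n)\in M^{n}$, with indices mod $n$, set
\begin{align*}
F({\bf Q})&=\sum_{i=1}^n\omega(Q_i,\;Q_{i+1}+Q_{i+3}+\dots+Q_{i+n-2}),\\
e_i&=Q_{i+1}-Q_{i+2}+\dots+Q_{i+n-2}-Q_{i+n-1}.
\end{align*}
In $F$, the point $Q_i$ stands to the left of $Q_{i+k}$ for odd $k$ and, as $n$ is odd, to the right of $Q_{i+k}$ for even $k$ (here $0<k<n$). Thus
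\begin{equation} \label{eq:affine}
F({\bf Q})=\omega(Q_i,e_i)+(\text{terms without }Q_i),
\end{equation}
and $e_i$ does not involve $Q_i$ either. Adding two consecutive vectors $e_i$ gives
\begin{equation} \label{eq:sum}
e_i+e_{i+1}=Q_{i+1}-Q_i .
\end{equation}
Hence the points $z_i:=Q_i-e_i$ satisfy $z_{i+1}=Q_i+e_i$. They form a closed $n$-gon ${\bf Z}$ with midpoints $Q_i$ and sides $2e_i$.

Among the maximum points of $F$ on the compact set $M^n$, choose ${\bf Q}$ with the fewest coincidences $Q_j=Q_{j+1}$. By \eqref{eq:affine}, for every $i$,
\begin{equation} \label{eq:support}
Q_i\ \text{ maximizes the linear function }\ \omega(\,\cdot\,,e_i)\ \text{ on } M.
\end{equation}
So this function vanishes on $T_{Q_i}M$, that is, ${\bf Z}$ is an orbit.

Suppose that $Q_i=Q_{i+1}$. Then $e_{i+1}=-e_i$ by \eqref{eq:sum}. By \eqref{eq:support} for $i$ and $i+1$, the function $\omega(\,\cdot\,,e_i)$ has its maximum and its minimum on $M$ at the same point, so it is constant on $M$. Replace $Q_i$ by any point of $M$ other than $Q_{i-1}$ and $Q_{i+1}$. By \eqref{eq:affine} we still have a maximum point of $F$, and it has fewer coincidences. This contradicts the choice of ${\bf Q}$.
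\proofend

\begin{remark}
{\rm Up to a constant factor, $F$ is the function used in \cite{Ta1,FT,ACT}. For hypersurfaces, its differential is compared directly with the sides of ${\bf Z}$ in \cite[Lemma 2.1]{Ta2}, and our first paragraph is a form of that computation. Maximal polygons also serve to find periodic orbits of inner symplectic billiards \cite{AT,ALW}.

What is new is the exclusion of backtracking by the same statement \eqref{eq:support} that gives the reflection law. It replaces three steps of \cite{ACT}: the formula comparing $F$ on $n$-gons and on $(n+2)$-gons, the choice of a pair of points that increases $F$, and the separate argument for tables lying in an affine Lagrangian subspace.}
\end{remark}

\begin{remark}
{\rm The assumption $\dim M>0$ was used only to know that $M$ has at least three points. This much is necessary, since a cycle of odd length cannot alternate between two points.}
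\end{remark}

\subsection{Excluding multiple orbits} \label{subsect:multiple}

We keep $n$ odd and retain the notation $F$, $e_i$, $z_i$. A backtrack is a loop of ${\bf Z}$ with two sides. The next lemma lets us treat every loop with an even number of sides in the same way. (Sums of symplectic products are reordered in a similar spirit in Haim-Kislev's work on capacities of polytopes \cite{HK}.)

\begin{lemma} \label{lm:loop}
Assume that $z_1=z_{k+1}$, where $k$ is even and $0<k<n$. Let
$$
{\bf Q}'=(Q_2,\ldots,Q_k,Q_1,Q_{k+1},\ldots,Q_n),
$$
and let primes mark the objects associated with ${\bf Q}'$. Then $e'_k=-e_1$ and $F({\bf Q}')=F({\bf Q})$.
\end{lemma}

\proof
Put $P_i=(-1)^{i-1}Q_i$ for $1\le i\le n$. The definitions and the relation $z_{i+2}=z_i-2(Q_i-Q_{i+1})$ give
$$
z_1=\sum_{i=1}^nP_i,\qquad z_{k+1}=z_1-2\sum_{i=1}^kP_i,\qquad F=-\sum_{1\le i<j\le n}\omega(P_i,P_j).
$$
So the assumption means that $P_1+\dots+P_k=0$. Passing to ${\bf Q}'$ replaces the block $P_1,\ldots,P_k$ by $-P_2,\ldots,-P_k,-P_1$, whose sum is also zero. Therefore $z'_{k+1}=z'_1=z_1$, and
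$$
e'_k=z'_{k+1}-Q'_k=z_1-Q_1=-e_1 .
$$
The terms of $F$ with $i\le k<j$ add up to zero, both before and after the replacement. Of the other terms, only the $\omega(P_1,P_j)$ with $1<j\le k$ are affected. They change sign, but their sum is $\omega(P_1,-P_1)=0$.
\proofend

\begin{theorem} \label{thm:distinct}
If $n\ge3$ is odd, then there is an $n$-periodic orbit with $n$ pairwise distinct vertices.
\end{theorem}

\proof
Statement \eqref{eq:support} holds at every maximum point of $F$, so each of them yields an orbit. Choose one for which ${\bf Z}$ has the most distinct vertices.

Suppose that two vertices coincide. They cut ${\bf Z}$ into two loops, one of which has an even number $k$ of sides. As $F$ is cyclically invariant, we may assume that $z_1=z_{k+1}$. By Lemma \ref{lm:loop}, ${\bf Q}'$ is a maximum point as well, so the point $Q_1=Q'_k$ maximizes both $\omega(\,\cdot\,,e_1)$ and $\omega(\,\cdot\,,e'_k)=-\omega(\,\cdot\,,e_1)$ on $M$. Thus $\omega(\,\cdot\,,e_1)$ is constant on $M$, and $F$ stays maximal when $Q_1$ is replaced by any point $Q_1+\delta\in M$.

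Since $z_i=Q_i-Q_{i+1}+\dots+Q_{i+n-1}$, this replacement moves every vertex by $\pm\delta$. In particular, it moves $z_1$ by $\delta$ and $z_{k+1}$ by $(-1)^{n-k}\delta=-\delta$. As $\dim M>0$, we can take $\delta\ne0$ so small that distinct vertices remain distinct. Then the number of distinct vertices grows, a contradiction.
\proofend

\section{Orbits connecting two Lagrangian subspaces} \label{sect:shots}

Let $L_1,L_2\subset V$ be transverse affine Lagrangian subspaces, and place the origin at their common point. We look for {\it $n$-link orbits from $L_1$ to $L_2$}, that is, orbits ${\bf Z}=(z_1,\ldots,z_{n+1})$ with $z_1\in L_1$ and $z_{n+1}\in L_2$.

\subsection{The generating function}

The polygonal lines with these boundary conditions form a vector space of dimension $2dn$. The linear map sending ${\bf Z}$ to its midpoints ${\bf Q}\in V^n$ is injective: if ${\bf Q}=0$, then every $z_i$ equals $\pm z_1$, and so $z_1\in L_1\cap L_2=\{0\}$. Hence it is bijective, and, following \cite{ACT}, we may regard the symplectic area
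$$
G({\bf Q})=\frac12\sum_{i=1}^n\omega(z_i,z_{i+1})
$$
as a quadratic form in ${\bf Q}$.

\begin{lemma} \label{lm:G}
$ $
\begin{enumerate}
\item If ${\bf Q}$ is a maximum or minimum point of $G$ on $M^n$, then ${\bf Z}$ is an orbit.
\item If $Q_i=Q_{i+1}$, then replacing both points by any $x\in V$ changes neither $G$ nor the vertex $z_i=z_{i+2}$.
\end{enumerate}
\end{lemma}

\proof
For any variation of ${\bf Z}$, substituting $\dot Q_i=\frac12(\dot z_i+\dot z_{i+1})$ and telescoping gives
\begin{equation} \label{eq:dG}
\sum_{i=1}^n\omega(\dot Q_i,z_{i+1}-z_i)
=\dot G+\tfrac12\omega(\dot z_{n+1},z_{n+1})-\tfrac12\omega(\dot z_1,z_1)=\dot G,
\end{equation}
because $L_1$ and $L_2$ are Lagrangian. This implies the first claim. The replacement in the second claim amounts to moving the single vertex $z_{i+1}$ to $2x-z_i$, and the two terms of $G$ that contain this vertex cancel.
\proofend

\subsection{Existence of connecting orbits}

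\begin{theorem}[Albers, Chavez Caliz, Tabachnikov] \label{thm:shots}
Assume that
\begin{equation} \label{eq:LL} \tag{LL}
\forall P\in V\ \ \exists x\in M\ \ \exists\xi\in T_xM:\quad \omega(\xi,x-P)\ne0 .
\end{equation}
Then, for each $n\ge1$, at least two distinct non-degenerate $n$-link orbits go from $L_1$ to $L_2$.
\end{theorem}

\proof
Whether or not it is constant, $G$ has a maximum point and a different minimum point on $M^n$. Both give orbits. Suppose that one of them has $Q_i=Q_{i+1}$, and let $P=z_i$. Replace $Q_i$ and $Q_{i+1}$ by an arbitrary $x\in M$. By Lemma \ref{lm:G}, the result is again an extremum, hence an orbit, and its side with midpoint $x$ is $2(x-P)$. Thus $\omega(\xi,x-P)=0$ for all $x\in M$ and $\xi\in T_xM$, contrary to \eqref{eq:LL}.
\proofend

The authors of \cite{ACT} expect that condition \eqref{eq:LL} can be dropped. We do not settle this, but the idea of Section \ref{subsect:exist} gives one of the two orbits.

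\begin{proposition}
For every $M$ and every $n\ge1$, there is a non-degenerate $n$-link orbit from $L_1$ to $L_2$.
\end{proposition}

\proof
By \eqref{eq:dG}, moving one point $Q_i$ by $\delta$ changes $G$ by
$$
\omega(\delta,z_{i+1}-z_i)+g(\delta),\qquad g(\delta):=G(0,\ldots,\delta,\ldots,0).
$$
Write $\delta=\delta_1+\delta_2$ with $\delta_j\in L_j$. The line with midpoints $(0,\ldots,\delta,\ldots,0)$ has vertices $\ldots,-2\delta_1,2\delta_1,2\delta_2,-2\delta_2,\ldots$, so $g(\delta)=2\omega(\delta_1,\delta_2)$ does not depend on $i$. Fix two points $x\ne y$ of $M$, and let $\gamma=g(x-y)=g(y-x)$. Replacing $G$ by $-G$ if necessary, we assume that $\gamma\ge0$.

Suppose that all maximum points of $G$ on $M^n$ backtrack, and choose one whose first coincidence $Q_i=Q_{i+1}$ comes as late as possible. If $i>1$, name the two fixed points so that $x\ne Q_{i-1}$. By Lemma \ref{lm:G}, we may assume that $Q_i=Q_{i+1}=x$.

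The sides through $Q_i$ and $Q_{i+1}$ are opposite vectors. Therefore moving $Q_i$, respectively $Q_{i+1}$, to $y$ changes $G$ by $\gamma+c$, respectively $\gamma-c$, for some $c\in\R$. Neither number is positive and $\gamma\ge0$, so both vanish. Hence $(Q_1,\ldots,Q_{i-1},x,y,Q_{i+2},\ldots,Q_n)$ is a maximum point whose first coincidence comes later or not at all, a contradiction.
\proofend

\begin{thebibliography}{99}

\bibitem{ACT} P. Albers, A. Chavez Caliz, S. Tabachnikov. {\it Outer symplectic billiards.} arXiv:2409.07990.

\bibitem{ALW} P. Albers, F. Lander, J. M. Westermann. {\it Symplectic billiards for pairs of polygons.} arXiv:2402.12244.

\bibitem{AT} P. Albers, S. Tabachnikov. {\it Introducing symplectic billiards.} Adv. Math. {\bf 333} (2018), 822--867.

\bibitem{DT} F. Dogru, S. Tabachnikov. {\it Dual billiards.} Math. Intelligencer {\bf 27}, No 4 (2005), 18--25.

\bibitem{FT} D. Fuchs, S. Tabachnikov. {\it On Lagrangian tangent sweeps and Lagrangian outer billiards.} Geom. Dedicata {\bf 182} (2016), 203--213.

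\bibitem{HK} P. Haim-Kislev. {\it On the symplectic size of convex polytopes.} Geom. Funct. Anal. {\bf 29} (2019), 440--463.

\bibitem{Mo} J. Moser. {\it Is the solar system stable?} Math. Intelligencer {\bf 1} (1978), 65--71.

\bibitem{Neu} B. Neumann. {\it Sharing ham and eggs.} Iota, Manchester University, 1959.

\bibitem{Ta1} S. Tabachnikov. {\it On the dual billiard problem.} Adv. Math. {\bf 115} (1995), 221--249.

\bibitem{Ta2} S. Tabachnikov. {\it On three-periodic trajectories of multi-dimensional dual billiards.} Algebr. Geom. Topol. {\bf 3} (2003), 993--1004.

\end{thebibliography}

\end{document}
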